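# A short proof of the Laumon–Letellier theorem on the symmetric square Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laumon and Letellier extended the Braverman–Kazhdan operator for the symmetric square, on $\mathrm{SL}_2(\mathbb F_q)$ and $\mathrm{PGL}_2(\mathbb F_q)$, to an involutive Fourier transform on a stack. We reprove their theorem by counting, treating both groups at once. Involutivity reduces to ordinary Fourier inversion, because a quadratic form of odd rank vanishes on exactly one $q$-th of all vectors. The extension property reduces to two sums read off the character table of $\mathrm{GL}_2(\mathbb F_q)$. The proof uses neither quadratic Gauss sums nor the Braverman–Kazhdan formula for the kernel.

## 1. The theorem

Let $k=\mathbb F_q$ with $q$ odd, and let $G$ be $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. Functions take values in $\overline{\mathbb Q}_\ell$, where $\ell\nmid q$. Fix a nontrivial additive character $\psi$ of $k$, so that
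$$\sum_{s\in k^\times}\psi(sa)=q\,\mathbf 1_{a=0}-1\qquad(a\in k).\tag{1}$$
We recall the definitions of [LL1].

**The operator on the group.** A class function $\phi$ on a finite group gives a central element $\sum_g\phi(g)g$ of the group algebra. This element acts on the irreducible representation with character $\chi$ by the scalar $\chi(1)^{-1}\sum_g\phi(g)\chi(g)$, and these scalars determine $\phi$. For $\phi=\psi\circ\operatorname{tr}$ on $\mathrm{GL}_n(k)$, call the scalar $\gamma_n(\chi)$.

Each irreducible character of a finite reductive group lies in a Lusztig series. The series is indexed by a semisimple class of the dual group, which we call the *label* of the character. For $\mathrm{GL}_n$ we write a label as its list of eigenvalues. The Braverman–Kazhdan operator [BK] is defined by viewing $\gamma_n$, which is constant on series, as a function of the label.

Let $\rho^\vee:G^\vee\to\mathrm{GL}_3$ be $\mathrm{Sym}^2\otimes\det^{-1}$ if $G=\mathrm{SL}_2$, and $\mathrm{Sym}^2$ if $G=\mathrm{PGL}_2$. Let $\phi^G$ be the class function on $G(k)$ whose scalar on each $\chi$ with label $\Lambda$ is
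$$\gamma^G(\chi)=q^{-2}\gamma_3(\rho^\vee(\Lambda)).$$
Here $q^{-2}=(-q)/(-q^3)$ is the constant $c_Gc_{\mathrm{GL}_3}^{-1}$ of [LL1]. The operator is
$$\mathcal F^Gf(h)=\sum_{g\in G(k)}\phi^G(hg)f(g).$$
This is the normalization $\mathcal F^G\chi=\gamma^G(\chi)\chi^*$ of [LL1, §1.2]. (The character expansion of $\phi^G$ displayed there omits a factor $|G(k)|^{-1}$.)

**The operator on the stack.** Put $\mu=\{1\}$ for $\mathrm{SL}_2$ and $\mu=\{\pm1\}$ for $\mathrm{PGL}_2$. The stack is
$$\mathcal G=\big[\{(x,\alpha,b)\in M_2\times\mathbb A^1\times\mathbb A^1:\det x=\alpha^2\}\,/\,\mathbb G_m\times\mu\times\mathbb G_m\big],$$
where $(s,\zeta,t)\cdot(x,\alpha,b)=(sx,s\zeta\alpha,tb)$. For $e\in\mu$, put
$$k_e=\{\alpha\in\mathbb F_{q^2}:\alpha^q=e\alpha\},\qquad X_e=\{(x,\alpha,b)\in M_2(k)\times k_e\times k:\det x=\alpha^2\}.$$
Then $\mathcal G(k)=[X/H]$, where $X=\coprod_{e\in\mu}X_e$ and $H=k^\times\times\mu\times k^\times$. Functions on $\mathcal G(k)$ are therefore $H$-invariant functions on $X$. Coordinatewise multiplication maps $X_e\times X_{e'}$ to $X_{ee'}$.

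The kernel $\phi^{\mathcal G}$ is zero outside $X_1$, and on $X_1$ it is
$$\phi^{\mathcal G}(\xi)=\sum_{h\in H}\psi(\tau(h\xi)),\qquad \tau(x,\alpha,b)=\operatorname{tr}x+2\alpha+b.$$
The transform is
$$\mathcal F^{\mathcal G}f(\xi)=\frac1{|H|}\sum_{\xi'\in X}\phi^{\mathcal G}(\xi\xi')f(\xi').$$
By the orbit–stabilizer formula, this is the sum over isomorphism classes with weights $1/|\mathrm{Aut}|$ used in [LL1, §3.3].

The embedding $i:G\to\mathcal G$ sends the element represented by a matrix $x$ to the orbit of $(x,\sqrt{\det x},1)$, with $\sqrt1=1$ for $\mathrm{SL}_2$. It is multiplicative, and it identifies $G(k)$ with the set of orbits on which $\alpha b\ne0$. These orbits are free, so $i_!$ is extension by zero.

**Theorem** (Laumon–Letellier [LL1, Theorem 1.4.1]). *For every odd $q$, and for $G=\mathrm{SL}_2$ or $\mathrm{PGL}_2$:*

(i) $\mathcal F^{\mathcal G}\mathcal F^{\mathcal G}f=q^5f$ *for every function $f$ on $\mathcal G(k)$;*

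(ii) $\mathcal F^G=i^*\circ\mathcal F^{\mathcal G}\circ i_!$.

## 2. Previous work and what is new

The only earlier proof I know is the one in [LL1].

For (i), that proof computes the Fourier transform of the indicator function of a quadric cone, using the quadratic Gauss sum and the value of its square. It then cancels the resulting quadratic character term (§3.4). It reaches $\mathrm{PGL}_2$ by descent of kernels on groupoids (§§3.1, 3.5).

For (ii), it invokes the formula for $\phi^G$ conjectured in [BK] and proved in [LL2]. It computes kernels on the split and nonsplit tori and applies Deligne–Lusztig induction (§§2.2–2.4). This step uses the identity $\sum_{s\ne0}\psi(sa)=\sum_{s\ne0}\psi(sa^2)$, which the authors call an "unsatisfactory trick".

Later related work concerns different transforms. Slipper [Sl] treats a Kloosterman kernel on cones in even-dimensional spaces, and Luo and Ngô [LN] treat kernels over local fields.

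The contribution of this paper is a simpler proof of both parts.

* **For (i),** we never compute the transform of the cone. A parity argument shows that the relevant sum over the cone is $1/q$ times the same sum over the ambient vector space.
* **For (ii),** we check the spectral definition directly. Both groups are governed by one central element of the group algebra of $\mathrm{GL}_2(k)$. We identify its eigenvalues by comparing the elements of trace $-2$ in $\mathrm{SL}_2(k)$ with those of trace $0$ in $\mathrm{PGL}_2(k)$. This removes the theorem of [LL2], the torus kernels and the trick. Kondo's evaluation of $\gamma_n$ [K] is not needed either.

Several ingredients are classical. The point counts in Section 3 express the fact that the points and tangent hyperplanes of a parabolic quadric form a design with the parameters of a projective space (see Higman [H]). Averaging $\psi$ over scalars is the idea behind the homogeneous Fourier transform [La]. Lemma 3 is a case of the familiar multiplicativity of $\gamma_n$. We prove what we use of these.

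Beyond the definitions, we quote only that a quadratic form of rank at least $3$ over $k$ splits off a hyperbolic plane, and the textbook facts (A) and (B) stated in Section 4.

## 3. Proof of (i)

**Lemma 1.** *A quadratic form of odd rank on $k^d$ has exactly $q^{d-1}$ zeros.*

*Proof.* In rank $1$ the zeros form a hyperplane. A form of rank $r\ge3$ can be written $xy+Q'(z)$, with $z\in k^{d-2}$ and $Q'$ of rank $r-2$ [Se, Ch. IV, §1]. It has $(q-1)q^{d-2}$ zeros with $x\ne0$. By induction it has $q\cdot q^{d-3}$ zeros with $x=0$. ∎

**Proposition 2.** *Let $Q$ be a nondegenerate quadratic form on a $k$-space $V$ of odd dimension $n$. Put $B(v,w)=Q(v+w)-Q(v)-Q(w)$ and $C=\{v:Q(v)=0\}$. If $f$ is a $k^\times$-invariant function on $C$ and $u\in C$, then*
$$\sum_{v,w\in C}\psi\big(B(u,v)+B(v,w)\big)f(w)=q^{n-1}f(u).$$

*Proof.* For $Y=C$ or $Y=V$, let $S_Y$ be this sum taken over $v\in Y$ and $w\in C$. Orthogonality of characters gives $S_V=q^nf(-u)=q^nf(u)$. We must show that $S_C=S_V/q$.

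Substitute $(v,w)\mapsto(sv,s^{-1}tw)$ and sum over $s,t\in k^\times$. By (1),
$$
\begin{aligned}
(q-1)^2S_Y&=\sum_{w\in C}f(w)\sum_{v\in Y}(q\,\mathbf 1_{v\perp u}-1)(q\,\mathbf 1_{v\perp w}-1)\\
&=\sum_{w\in C}f(w)\Big(q^2|Y\cap\{u,w\}^\perp|-q|Y\cap u^\perp|-q|Y\cap w^\perp|+|Y|\Big).
\end{aligned}
$$
Each of the four counts has the form $|Y\cap U^\perp|$, where $U$ is spanned by at most two vectors of $C$. The form $Q|_U$ has rank $0$ or $2$, because $Q(su+tw)=st\,B(u,w)$. The spaces $U$ and $U^\perp$ have the same radical $U\cap U^\perp$, so
$$\operatorname{rank}Q|_U+\operatorname{rank}Q|_{U^\perp}=n-2\dim(U\cap U^\perp).$$
Hence $Q|_{U^\perp}$ has odd rank, and Lemma 1 gives $|C\cap U^\perp|=|U^\perp|/q$. Replacing $Y=V$ by $Y=C$ thus divides all four counts by $q$. ∎

*Proof of (i).* Let $f$ be $H$-invariant and let $\xi\in X_e$. Only $\xi'\in X_e$ contribute to $\mathcal F^{\mathcal G}f(\xi)$. Since $h(\xi\xi')=\xi\,(h\xi')$, the sum over $H$ in the kernel cancels the factor $1/|H|$:
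$$\mathcal F^{\mathcal G}f(\xi)=\sum_{\xi'\in X_e}\psi(\tau(\xi\xi'))f(\xi').$$

Give the five-dimensional space $V=M_2(k)\oplus k_e$ the nondegenerate form $Q(x,\alpha)=\det x-\alpha^2$, so that $X_e=C\times k$. Writing $\operatorname{adj}$ for the adjugate, we have
$$B\big((x,\alpha),(y,\beta)\big)=\operatorname{tr}(x\operatorname{adj}y)-2\alpha\beta.$$
The map $j(x,\alpha)=(\operatorname{adj}x,-\alpha)$ is an isometric involution of $V$. For $\xi=(v,b)$ and $\xi'=(v',b')$,
$$\tau(\xi\xi')=B(v,jv')+bb'=B(jv,v')+bb'.$$
Therefore
$$\mathcal F^{\mathcal G}\mathcal F^{\mathcal G}f(u,b)=\sum_{v,w\in C}\ \sum_{b',b''\in k}\psi\big(B(u,jv)+B(jv,w)+b'(b+b'')\big)f(w,b'').$$
The sum over $b'$ gives a factor $q$ and forces $b''=-b$. Replace $v$ by $jv$ and apply Proposition 2. The result is $q\cdot q^4f(u,-b)=q^5f(u,b)$. ∎

## 4. Proof of (ii)

We use the character table of $\mathrm{GL}_2(k)$ and the standard rules for labels; see [DM, Chs. 13 and 15] and [CE, Ch. 15].

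**(A) Characters.** Let $E\subset M_2(k)$ be either the diagonal algebra, with $\epsilon=1$, or a copy of $\mathbb F_{q^2}$, with $\epsilon=-1$. Let $z\mapsto\bar z$ be its nontrivial $k$-automorphism. For a character $\theta$ of $E^\times$, put $\bar\theta(z)=\theta(\bar z)$. There is a virtual character $R_\theta$ of $\mathrm{GL}_2(k)$ with
$$R_\theta(c)=(1+\epsilon q)\theta(c),\qquad R_\theta(cu)=\theta(c),\qquad R_\theta(z)=\theta(z)+\bar\theta(z)$$
for $c\in k^\times$, $u\ne1$ unipotent and $z\in E^\times\setminus k^\times$. It vanishes on all other classes.

If $\theta\neq\bar\theta$, then $\epsilon R_\theta$ is irreducible. Otherwise $\theta$ is the restriction of a character $\lambda$ of $\mathrm{GL}_2(k)/\mathrm{SL}_2(k)$, and $R_\theta=\lambda+\epsilon\lambda\,\mathrm{St}$, where $\mathrm{St}$ is the Steinberg character. The characters $\epsilon R_\theta$ (for $\theta\ne\bar\theta$), $\lambda$ and $\lambda\,\mathrm{St}$ are all the irreducible characters.

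**(B) Labels.** All constituents of $R_\theta$ have the same label, namely the point $(a,d)$ of the dual torus corresponding to $\theta$. This correspondence is a homomorphism and sends $\bar\theta$ to $(d,a)$. So $R_{\theta/\bar\theta}$ has label $(a/d,d/a)$.

Parabolic induction concatenates labels. Restriction from $\mathrm{GL}_2(k)$ to $\mathrm{SL}_2(k)$ acts on labels by the projection $\mathrm{GL}_2\to\mathrm{PGL}_2$. Inflation from $\mathrm{PGL}_2(k)$ to $\mathrm{GL}_2(k)$ acts on labels by the inclusion $\mathrm{SL}_2\subset\mathrm{GL}_2$.

**Lemma 3.** *If an irreducible representation $\sigma$ of $\mathrm{GL}_2(k)$ has label $(a,d)$, then $\gamma_3(a,d,1)=-q^2\gamma_2(\sigma)$.*

*Proof.* Let $P\subset\mathrm{GL}_3(k)$ consist of the matrices $\left(\begin{smallmatrix}A&y\\0&t\end{smallmatrix}\right)$ with $A\in\mathrm{GL}_2(k)$, $y\in k^2$ and $t\in k^\times$. Let $N$ be the subgroup where $A=1$ and $t=1$. View $\sigma$ as a representation of $P$ through $A$.

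An irreducible constituent of $\operatorname{Ind}_P^{\mathrm{GL}_3(k)}\sigma$ has label $(a,d,1)$. By Frobenius reciprocity it contains a copy of the $P$-module $\sigma$. Take $v\ne0$ in this copy, so that $N$ fixes $v$. For $n\in N$ we have $\operatorname{tr}(gn)=\operatorname{tr}g+g_{31}n_{13}+g_{32}n_{23}$. Hence each coset $gN$ outside $P$ contributes zero to $\sum_g\psi(\operatorname{tr}g)\,gv$. Thus
$$\gamma_3(a,d,1)\,v=\sum_{A,y,t}\psi(\operatorname{tr}A+t)\,\sigma(A)v=-q^2\gamma_2(\sigma)\,v.\qquad∎$$

Consider the following element, which is central in the group algebra of $\mathrm{GL}_2(k)$:
$$Z=\sum_{g\in\mathrm{SL}_2(k)}\big(1-q\,\mathbf 1_{\operatorname{tr}g=-2}\big)\,g.$$

**Proposition 4.** *On an irreducible representation of $\mathrm{GL}_2(k)$ with label $(a,d)$, the element $Z$ acts by the scalar $\gamma=q^{-2}\gamma_3(a/d,d/a,1)$.*

*Proof.* Extend characters linearly to the group algebra. We must show that $\pi(Z)=\gamma\,\pi(1)$ for each irreducible character $\pi$ with label $(a,d)$. By (A), using both choices of $E$ for $\lambda$ and $\lambda\,\mathrm{St}$, each such $\pi$ is a linear combination of $R_\theta$'s with that label. So it suffices to prove $R_\theta(Z)=\gamma R_\theta(1)$ for these.

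Put $\theta'=\theta/\bar\theta$. By (B) and Lemma 3, every constituent $\sigma$ of $R_{\theta'}$ has $\gamma_2(\sigma)=-\gamma$. Also $R_{\theta'}(1)=R_\theta(1)$, and $R_{\theta'}$ descends to $\mathrm{PGL}_2(k)$ because $\theta'$ is trivial on $k^\times$. Using (1), we get
$$\gamma R_\theta(1)=-\sum_{g\in\mathrm{GL}_2(k)}\psi(\operatorname{tr}g)R_{\theta'}(g)=\sum_{g\in\mathrm{PGL}_2(k)}\big(1-q\,\mathbf 1_{\operatorname{tr}g=0}\big)R_{\theta'}(g).$$
Comparing with the definition of $Z$, it remains to check two equalities:
$$\sum_{g\in\mathrm{SL}_2(k)}R_\theta(g)=\sum_{g\in\mathrm{PGL}_2(k)}R_{\theta'}(g),\tag{2}$$
$$\sum_{\substack{g\in\mathrm{SL}_2(k)\\ \operatorname{tr}g=-2}}R_\theta(g)=\sum_{\substack{g\in\mathrm{PGL}_2(k)\\ \operatorname{tr}g=0}}R_{\theta'}(g).\tag{3}$$

In (2), both groups have order $q^3-q$. The only irreducible representations of $\mathrm{GL}_2(k)$ with a nonzero vector fixed by the normal subgroup $\mathrm{SL}_2(k)$ are the $\lambda$. So by (A), the trivial character occurs on each side with multiplicity $1$ if $\theta=\bar\theta$, and $0$ otherwise. This proves (2).

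On the left of (3), the matrices are $-1$ and the $q^2-1$ matrices $-u$ with $u\ne1$ unipotent. The sum is
$$\big((1+\epsilon q)+(q^2-1)\big)\theta(-1)=q(q+\epsilon)\,\theta(-1).$$

On the right of (3), an invertible matrix of trace $0$ has distinct eigenvalues, so it contributes only if it is conjugate into $E$. Up to a scalar, it is then conjugate to a fixed $z\in E^\times$ with $\bar z=-z$. The class of $z$ in $\mathrm{GL}_2(k)$ has $|\mathrm{GL}_2(k)|/|E^\times|=q(q+\epsilon)$ elements. It maps two-to-one onto its image in $\mathrm{PGL}_2(k)$, since $cz$ is conjugate to $z$ exactly when $c=\pm1$. Finally, $R_{\theta'}(z)=2\theta(-1)$. So this sum is also $q(q+\epsilon)\,\theta(-1)$. ∎

*Proof of (ii).* Since $i$ is multiplicative and $i_!$ is extension by zero, it suffices to show that $\phi^{\mathcal G}\circ i=\phi^G$.

Let $x$ represent $g\in G(k)$, and let $\alpha=\sqrt{\det x}$. If $\alpha\notin k$, then $g$ has no lift to $\mathrm{SL}_2(k)$, and $\phi^{\mathcal G}(i(g))=0$. Otherwise the lifts of $g$ are the matrices $\zeta x/\alpha$ with $\zeta\in\mu$, and (1) gives
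$$\phi^{\mathcal G}(i(g))=\sum_{\zeta\in\mu}\big(1-q\,\mathbf 1_{\operatorname{tr}(\zeta x/\alpha)=-2}\big).$$
Thus $\sum_g\phi^{\mathcal G}(i(g))\,g$ is the image of $Z$ under $\mathrm{SL}_2(k)\to G(k)$.

Let $\chi$ be an irreducible representation of $G(k)$ with label $\Lambda$. If $G=\mathrm{SL}_2$, let $\pi$ be an irreducible representation of $\mathrm{GL}_2(k)$ whose restriction contains $\chi$. If $G=\mathrm{PGL}_2$, let $\pi$ be the inflation of $\chi$. Let $(a,d)$ be the label of $\pi$; in the second case $ad=1$. By (B), in both cases $\rho^\vee(\Lambda)$ has eigenvalues $a/d$, $d/a$ and $1$.

By Proposition 4, the image of $Z$ acts on $\chi$ by $q^{-2}\gamma_3(\rho^\vee(\Lambda))=\gamma^G(\chi)$. This is the property that defines $\phi^G$. ∎
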